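# Strategy improvement for concurrent safety games: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof that concurrent safety games admit a strategy-improvement algorithm whose memoryless strategies have values converging monotonically to the value of the game. The algorithm has one rule: raise a set of states to a common level that player 1 can sustain, then play greedily. The analysis rests on one inequality, proved by completing a square. It also shows that convergence is geometric, and each iteration can be carried out in polynomial time. The algorithm originally proposed for this theorem by Chatterjee, de Alfaro and Henzinger is known to fail. Adding our rule repairs it.

## 1. Introduction

In a concurrent safety game, two players repeatedly choose moves simultaneously, and player 1 tries to keep the play in a safe set forever. Let $u$ be the value of the game. The main claim of Chatterjee, de Alfaro and Henzinger [1, 2] is that a strategy-improvement algorithm produces memoryless strategies $\gamma_0,\gamma_1,\dots$ whose values $v_0,v_1,\dots$ have three properties:

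1. **Monotonicity:** $v_i\le v_{i+1}$.
2. **Optimality on termination:** if $\gamma_{i+1}=\gamma_i$, then $v_i=u$.
3. **Convergence:** $v_i\to u$.

**For the particular algorithm printed in [1], property 3 (Theorem 5 there) is false.** The authors later gave a counterexample and retracted that claim [3, Example 3]. Any correct proof must therefore change the algorithm. We prove all three properties, for all finite concurrent safety games, for a simpler algorithm. We also prove them for the original algorithm with one step added.

### Previous results

The best previous form of the theorem that we know is [3, Theorem 8]. It combines local improvement with a non-local step that solves an auxiliary turn-based game. To obtain convergence, it restricts to $k$-uniform strategies, whose probabilities have denominators at most $k$, and lets $k$ grow. The proof needs both an analysis of the auxiliary game and the approximation of optimal strategies by $k$-uniform ones. The auxiliary game is exponential in the number of moves, and [3] asks whether it can be made polynomial. The journal version [4] gives its safety algorithm for turn-based games.

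Eisentraut, Křetínský and Rotar [5] proposed value and strategy iteration based on adjusting end components to their "best exit". Grobelna, Křetínský and Weininger [6] report errors in the earlier attempts and give a convergent two-sided value iteration, using a recursive analysis of end components. On the complexity side, Asadi and Chatterjee [7] recently placed value approximation in TFNP, by guessing and verifying succinct strategies.

### What is new

The contribution is the improvement rule of Section 3 and its analysis in Lemma 3. That lemma gives optimality on termination and convergence at once.

Sections 2 and 3 contain the whole proof of properties 1–3, starting from the definition of the value. The proof uses no auxiliary game, end components, recurrent classes, $k$-uniform strategies or real algebraic geometry. It assumes neither determinacy nor the existence of optimal strategies.

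We also obtain two strengthenings:

- The error decreases geometrically, at a rate that depends on the game.
- An iteration, including the test for optimality, takes time polynomial in the size of the game and the current strategy (Section 4).

Section 5 treats the original algorithm.

Several ingredients have precedents. Alternating evaluation with greedy choice goes back, for games, to Hoffman and Karp [8]. Changing a valuation on a whole set of states appears in [1, 5, 6] and in the fixpoint theory of Baldan et al. [9]. Examining a state of largest error is a classical argument, called maximality inheritance in [10]. We add a quadratic term to the error before maximizing, a device familiar from maximum principles in analysis.

## 2. Preliminaries

A game has a set $S$ of $n$ states and a safe set $F\subseteq S$. At each state, each player has a finite nonempty set of moves. If they choose $a$ and $b$ at $s$, the next state is $t$ with probability $\delta(s,a,b)(t)$. We make all states outside $F$ absorbing, which does not affect the probability of staying in $F$.

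A *strategy* assigns a mixed move to each finite history of states. For a player-1 strategy $\pi$, put
$$
v^\pi(s)=\inf_\sigma \Pr\nolimits_s^{\pi,\sigma}(\text{the play stays in }F),
\qquad
u(s)=\sup_\pi v^\pi(s),
$$
where $\sigma$ ranges over player-2 strategies. A *selector* $\gamma$ assigns a mixed move of player 1 to each state. We identify it with the memoryless strategy that always plays it.

A *valuation* is a map $S\to[0,1]$ that vanishes outside $F$. Inequalities between functions are pointwise, and $\|\cdot\|$ is the maximum norm.

For $f:S\to\mathbb R$, a mixed move $x$ of player 1 at $s$, and a move $b$ of player 2, write
$$
E_{s,x,b}f=\sum_{a,t}x(a)\,\delta(s,a,b)(t)\,f(t).
$$
Define
$$
(P_\gamma f)(s)=\min_b E_{s,\gamma(s),b}f,
\qquad
(Pf)(s)=\max_x\min_b E_{s,x,b}f .
$$
Thus $P$ is the operator $\mathit{Pre}_1$ of [1]. A mixed move attaining the maximum is *greedy* for $f$, and a selector $\gamma$ is greedy for $f$ if $P_\gamma f=Pf$. Both operators are monotone and continuous, and
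$$
P(\alpha f+\beta)=\alpha Pf+\beta\qquad(\alpha\ge0,\ \beta\in\mathbb R). \tag{1}
$$

The following facts are standard.

**Lemma 1.**

(a) If a valuation $w$ satisfies $w\le P_\gamma w$, then $w\le v^\gamma$.

(b) We have $v^\gamma\le P_\gamma v^\gamma$ for every selector $\gamma$, and $u\le Pu$.

*Proof.* (a) Let $X_0=s,X_1,\dots$ be the play under $\gamma$ and any player-2 strategy. By hypothesis, $\mathbb E\,w(X_k)$ is nondecreasing in $k$. Hence
$$
w(s)\le \mathbb E\,w(X_k)\le\Pr(X_k\in F).
$$
Since unsafe states are absorbing, the right side tends to the probability of staying in $F$.

(b) Let $\pi$ play $x$ first at $s$, and let $\pi_t$ be its continuation after a step to $t$. Player 2 can play any $b$ and then answer $\pi_t$ arbitrarily close to optimally. Therefore
$$
v^\pi(s)\le\min_b E_{s,x,b}f,\qquad\text{where } f(t)=v^{\pi_t}(t).
$$
If $\pi=\gamma$, then $f=v^\gamma$, which gives the first claim. In general $f\le u$, so $v^\pi\le Pu$. Take the supremum over $\pi$. ∎

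## 3. The algorithm and its proof

**Definition.** A *lift* of a valuation $v$ is a valuation
$$
w=\max(v,\;c\,\mathbf 1_U),\qquad U\subseteq F,\quad c\in[0,1],
$$
such that $Pw\ge c$ on $U$. Its *gain* is $\|w-v\|$. Let $g(v)$ be the supremum of the gains of all lifts of $v$. Taking $U=\emptyset$ shows that $v$ is a lift of itself.

**Algorithm.** Start with any selector $\gamma_0$. For $i=0,1,\dots$:

1. Compute $v_i=v^{\gamma_i}$.
2. If $g(v_i)=0$, stop, and set $\gamma_j=\gamma_i$ for all $j>i$.
3. Otherwise, choose a lift $w_i$ of $v_i$ with gain at least $g(v_i)/2$, and let $\gamma_{i+1}$ be greedy for $w_i$.

The factor $1/2$ allows the algorithm to work with rational numbers.

Let $\Delta\in(0,1]$ be the least distance between two distinct numbers in $\{u(s):s\in S\}\cup\{0,1\}$. The algorithm does not need to know $\Delta$.

**Theorem 2.** For every concurrent safety game and every run of the algorithm:

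1. $v_i\le v_{i+1}\le u$, and $v_{i+1}\ne v_i$ whenever $\gamma_{i+1}\ne\gamma_i$.
2. If $\gamma_{i+1}=\gamma_i$, then $v_i=u$.
3. $v_i\to u$. More precisely,
$$
\|u-v_i\|\le n\left(1-\frac{\Delta^2}{4n}\right)^{i}.
$$

The key is that some lift always gains a fixed fraction of the remaining error.

**Lemma 3.** Every valuation $v\le u$ satisfies $g(v)\ge\frac12\Delta^2\|u-v\|$.

*Proof.* Put $\lambda=\frac12\|u-v\|$, and assume $\lambda>0$. Choose a state $s$ that maximizes
$$
u-v+\lambda u^2,
$$
and set
$$
r=u(s),\qquad U=\{t:u(t)=r\},\qquad c=v(s)+\lambda\Delta^2,\qquad w=\max(v,c\,\mathbf 1_U).
$$
The maximum is at least $2\lambda$, so $r-v(s)\ge2\lambda-\lambda r^2\ge\lambda$. Hence $0<c\le r\le1$. In particular, $U\subseteq F$.

Put $\alpha=1+2\lambda r$. By the choice of $s$, every state $t$ satisfies
$$
\begin{aligned}
v(t)&\ge v(s)+(u(t)-r)+\lambda\,(u(t)^2-r^2)\\
&=v(s)+\alpha\,(u(t)-r)+\lambda\,(u(t)-r)^2 .
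\end{aligned}
$$
For $t\notin U$, the last term is at least $\lambda\Delta^2$. For $t\in U$, we have $w(t)\ge c$ and $u(t)=r$. So at every state,
$$
w\ge c+\alpha(u-r).
$$
Monotonicity, (1) and $Pu\ge u$ now give
$$
Pw\ge c+\alpha(Pu-r)\ge c+\alpha(u-r).
$$
The right side equals $c$ on $U$. Thus $w$ is a lift, and its gain is at least $w(s)-v(s)=\lambda\Delta^2$. ∎

*Proof of Theorem 2.* Suppose step 3 is executed, with $w_i=\max(v_i,c\,\mathbf 1_U)$. Lemma 1(b) gives $Pw_i\ge Pv_i\ge v_i$, and $Pw_i\ge c$ on $U$ by definition. Hence
$$
w_i\le Pw_i=P_{\gamma_{i+1}}w_i.
$$
By Lemma 1(a), $v_i\le w_i\le v_{i+1}\le u$. Since $w_i\ne v_i$, this proves part 1.

Let $e_i=\sum_s(u(s)-v_i(s))$, so that $\|u-v_i\|\le e_i\le n\|u-v_i\|$. Whether or not the algorithm has stopped, Lemma 3 gives
$$
e_i-e_{i+1}\ \ge\ \frac{g(v_i)}2\ \ge\ \frac{\Delta^2}{4}\|u-v_i\|\ \ge\ \frac{\Delta^2}{4n}\,e_i. \tag{2}
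$$
If $\gamma_{i+1}=\gamma_i$, the left side is zero, so $e_i=0$. This proves part 2. Iterating (2) from $e_0\le n$ proves part 3. ∎

The two consequences drawn in [1] follow directly.

**Two-sided bounds.** The usual value iteration $u_i=P^i\mathbf 1_F$ is nonincreasing, and it stays above $u$ because $u\le Pu$. Its limit is a fixed point of $P$, so it is at most $u$ by Lemma 1(a) applied to a greedy selector. Thus $v_i\uparrow u$ and $u_i\downarrow u$. For every $\varepsilon>0$, the test $\|u_i-v_i\|\le\varepsilon$ eventually succeeds, and it certifies that $\gamma_i$ is $\varepsilon$-optimal.

**Turn-based games.** If at most one player has a choice at each state, take the greedy selectors to be pure. There are finitely many pure selectors, and by part 1 none repeats before the algorithm stops. So the algorithm stops, with an optimal strategy.

## 4. Carrying out an iteration

**Proposition 4.** Suppose the transition probabilities and $\gamma_i$ are rational. Then one iteration can be performed in time polynomial in their binary size, and it produces a rational $\gamma_{i+1}$.

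*Proof.* By Lemma 1, $v=v^{\gamma_i}$ is the greatest valuation satisfying the linear inequalities $v\le P_{\gamma_i}v$. We find it by a linear program that maximizes $\sum_s v(s)$. Evaluating $P$ and finding greedy moves are also linear programs. It remains to find a suitable lift or to detect that $g(v)=0$.

*A fixed level.* Call $U\subseteq F$ *admissible for $c$* if $P\max(v,c\mathbf 1_U)\ge c$ on $U$. Start with $U=F$ and repeatedly delete a state at which this inequality fails. By monotonicity, no member of an admissible set is ever deleted. After at most $n$ deletions we obtain the largest admissible set, $U(c)$.

*Choosing the level.* A set admissible for $c$ is admissible for each $c'\in[0,c]$. This follows from (1) and
$$
\max(v,c'\mathbf 1_U)\ge\max(v,c\mathbf 1_U)-(c-c').
$$
So a lift of gain at least $\varepsilon>0$ exists exactly when some state $s$ has $v(s)+\varepsilon\le1$ and $s\in U(v(s)+\varepsilon)$. Test this for $\varepsilon=1,\frac12,\frac14,\dots$. The first success gives a lift of gain at least $g(v)/2$.

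*Ending the search.* Let $m$ bound the number of moves of either player at a state. Put $M_s(a,b)=E_{s,a,b}v-v(s)$, and let $N$ be the least common denominator of all the numbers $v(s)$ and $M_s(a,b)$. Set
$$
\eta=\frac1{(m+1)!\,N^{m+1}}.
$$
If a submatrix of $M_s$ has positive value as a matrix game, that value is at least $\eta$. Indeed, the corresponding submatrix of $NM_s$ has integer entries in $[-N,N]$. By Cramer's rule, a basic optimal solution of its linear program has denominator at most $(m+1)!\,N^m$.

We claim that if $g(v)>0$, then some lift has gain $\eta$. The search can then end after the first test with $\varepsilon\le\eta$, which takes polynomially many tests.

Take a lift of positive gain, given by $U$ and $c$. Let $r=\min_Uv<c$ and $V=\{s\in U:v(s)=r\}$. After lowering $c$ towards $r$, we may assume that the lift is $v+\theta\mathbf 1_V$ with $\theta>0$. For $s\in V$, the inequality $E_{s,x,b}(v+\theta\mathbf 1_V)\ge r+\theta$ is equivalent to
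$$
\sum_a x(a)M_s(a,b)\ \ge\ \theta\,E_{s,x,b}\mathbf 1_{S\setminus V}. \tag{3}
$$
Fix $s\in V$ and a mixed move $x$ that satisfies (3) for all $b$. Let $A$ be the support of $x$. Let $B$ be the set of replies against which $x$ leaves $V$ with positive probability.

For $b\notin B$, both sides of (3) vanish for every mixed move supported in $A$. If $B\ne\emptyset$, then (3) shows that the $A\times B$ submatrix of $M_s$ has positive value, and hence value at least $\eta$. In either case, some mixed move supported in $A$ satisfies (3) for all $b$ with $\eta$ in place of $\theta$. Finally, $r+\eta\le r+1/N\le1$. So $v+\eta\mathbf 1_V$ is a lift, as claimed. ∎

This is not a polynomial bound on the total running time. The gap $\Delta$ can be tiny, and bit lengths can grow between iterations. Indeed, near-optimal safety strategies can require doubly exponentially small probabilities [11].

## 5. The original algorithm

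This section is not needed for Theorem 2. It gives short proofs of the two properties that hold for Algorithm 1 of [1], shows why the third fails, and repairs it.

That algorithm makes $W=\{s:u(s)=1\}$ absorbing and starts from the uniform selector. Given $\gamma$, with $v=v^\gamma$, it does one of the following.

- **Local step.** If $Pv\ne v$, it switches to a greedy move for $v$ at each state where $Pv>v$.
- **Non-local step.** Suppose $Pv=v$. Call a reply $b$ to $x$ at $s$ *tight* if $E_{s,x,b}v=v(s)$. Let $A$ be the largest subset of $F$ in which every state has a greedy move for $v$ whose tight replies keep the play in $A$. If $A\subseteq W$, the algorithm stops. Otherwise it switches to such moves on $A\setminus W$.

The set $A$ is the winning region of the auxiliary turn-based game of [1], restricted to $S$.

**Proposition 5** ([1, Theorems 3 and 4]). Each switch increases $v$ at some state and decreases it at none. If the algorithm stops, then $v=u$.

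*Proof.* Let $\gamma'$ be the new selector. By Lemma 1(a), it suffices to find a valuation $w\ne v$ with $v\le w\le P_{\gamma'}w$.

For a local step, take $w=Pv=P_{\gamma'}v$ and use monotonicity.

For a non-local step, take $w=v+\varepsilon(1-v)\mathbf 1_A$ with $\varepsilon>0$ small. At $s\in A\setminus W$ we have $w(s)>v(s)$. Against a tight reply, the expectation of $w$ is $(1-\varepsilon)v(s)+\varepsilon=w(s)$. Against any other reply, the expectation of $v$ already exceeds $v(s)$, so it is at least $w(s)$ for small $\varepsilon$. At all other states, $w=v$ and the selector is unchanged.

Now suppose $Pv=v$ and $D=\|u-v\|>0$. The set $Z=\{s:u(s)-v(s)=D\}$ is a nonempty subset of $F\setminus W$. For $s\in Z$, a move $x$ greedy for $u$, and any $b$,
$$
E_{s,x,b}v\ \ge\ E_{s,x,b}u-D\ \ge\ u(s)-D\ =\ v(s).
$$
Thus $x$ is greedy for $v$. For a tight reply the first inequality is an equality, so all successors lie in $Z$. Hence $Z\subseteq A\setminus W$, and the algorithm does not stop. ∎

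**Failure of convergence.** The following game uses the mechanism of [3, Example 3]. It has safe states $s_1,s_2$, an absorbing safe state $\top$, and an absorbing unsafe state $\bot$. Player 1 chooses rows. A numerical entry $p$ means a move to $\top$ with probability $p$ and to $\bot$ otherwise.
$$
s_1:\ \begin{pmatrix}\text{stay}&2/3\\ 1/3&1/3\end{pmatrix}
\qquad\qquad
s_2:\ \begin{pmatrix}1&0\\ 0&\tfrac12\,\text{stay}+\tfrac12\top\end{pmatrix}
$$
Here $W=\{\top\}$. If $v(s_2)=z$, then $(Pv)(s_2)=(1+z)/(3+z)$. This equals $z\in[0,1]$ only for $z=\sqrt2-1$. The greedy move at $s_2$ is unique, and it is rational when $z$ is. Rational selectors have rational values, so the local step applies at $s_2$ forever and the non-local step is never run.

At $s_1$, the uniform selector gives $v(s_1)=(Pv)(s_1)=1/3$, so the move there never changes. But the first row guarantees $2/3$. A lift with $U=\{s_1\}$ and $c=2/3$ detects this improvement immediately.

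**Repair.** After each iteration of the original algorithm, perform one iteration of ours. By Proposition 5, the original steps never increase the total error $\sum_s(u(s)-v(s))$. By (2), each added step multiplies it by at most $1-\Delta^2/(4n)$. The combined algorithm therefore has all three properties of Theorem 2, with the same rate.

## References

[1] K. Chatterjee, L. de Alfaro, T. A. Henzinger. *Strategy improvement for concurrent safety games.* arXiv:0804.4530, 2008.

[2] K. Chatterjee, L. de Alfaro, T. A. Henzinger. *Termination criteria for solving concurrent safety and reachability games.* SODA 2009, 197–206.

[3] K. Chatterjee, L. de Alfaro, T. A. Henzinger. *Strategy improvement for concurrent reachability and safety games.* arXiv:1201.2834, 2012.

[4] K. Chatterjee, L. de Alfaro, T. A. Henzinger. *Strategy improvement for concurrent reachability and turn-based stochastic safety games.* J. Comput. Syst. Sci. 79(5), 640–657, 2013.

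[5] J. Eisentraut, J. Křetínský, A. Rotar. *Stopping criteria for value and strategy iteration on concurrent stochastic reachability games.* arXiv:1909.08348, 2019.

[6] M. Grobelna, J. Křetínský, M. Weininger. *Stopping criteria for value iteration on concurrent stochastic reachability and safety games.* arXiv:2505.21087, 2025.

[7] A. Asadi, K. Chatterjee. *The computational complexity of concurrent stochastic games: exact value and approximation.* arXiv:2611.30447, 2026.

[8] A. J. Hoffman, R. M. Karp. *On nonterminating stochastic games.* Management Science 12(5), 359–370, 1966.

[9] P. Baldan, R. Eggert, B. König, T. Padoan. *Fixpoint theory – upside down.* arXiv:2101.08184, 2021.

[10] K. Phalakarn, Y. C. Tsai, I. Hasuo. *Widest path games and maximality inheritance in bounded value iteration for stochastic games.* arXiv:2508.06088, 2025.

[11] K. Chatterjee, K. A. Hansen, R. Ibsen-Jensen. *Strategy complexity of concurrent safety games.* MFCS 2017, article 55.
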